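\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\BPG}{BP^{(\!(G)\!)}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ar}{a_{\bar\rho}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fib}{fib}

\title{Sharp vanishing lines for Lubin--Tate theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

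\begin{abstract}
At the prime 2, Duan, Li, and Shi showed that the $C_{2^n}$-homotopy fixed point spectral sequence for $E_h$ has a strong horizontal vanishing line of filtration $2^{h+n}-2^n+1$, and conjectured that this is sharp. We prove the conjecture for $C_4$ at every height, and disprove it for every $n\geq 3$ by lowering the line. The optimal filtration for $C_8$ is exactly $2^{h+3}-9$. For each $n$, the optimal filtration differs from $2^{h+n}$ by an amount bounded independently of $h$. The lower bounds rest on a second theorem: the minimal period of $E_h^{hC_{2^n}}$ is $2^{h+n+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorem}

Let $E_h$ be a Lubin--Tate spectrum of height $h$ over a finite field of characteristic 2, and let $\mathbb{S}_h\subset\mathbb{G}_h$ be the small and big Morava stabilizer groups. For finite $G\subset\mathbb{G}_h$, the spectrum $E_h^{hG}$ approximates the $K(h)$-local sphere. In recent computations of its homotopy groups \cite{HSWX,DKLLW}, the longest differentials are forced by a horizontal vanishing line. It is therefore useful to know exactly where that line is.

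\begin{defn}\rm
Let $\V(h,G)$ be the least $N$ such that the $RO(G)$-graded homotopy fixed point spectral sequence for $E_h$ has a strong horizontal vanishing line of filtration $N$. That is, $d_i=0$ for $i>N$, and $\E_\infty$ is zero in filtrations $\geq N$.
\end{defn}

A 2-Sylow subgroup of $G\cap\mathbb{S}_h$ is cyclic or $Q_8$ \cite{Hewett}. Duan, Li, and Shi \cite{DLS} proved that $\V(h,G)\leq 2^{h+n}-2^n+1$ when it is $C_{2^n}$, and that $\V(h,G)\leq 2^{h+3}-7$ when it is $Q_8$. Duan, Kong, Li, Lu, and Wang \cite{DKLLW} lowered the second bound to $2^{h+3}-9$. The cyclic bound is attained for $C_2$ \cite{HS}, and for $C_4$ at heights 2 and 4 \cite{HHR2,HSWX}. It is conjectured in \cite[Section~1.3]{DLS} to be attained always. Our main result decides this for every cyclic group and every height.

\begin{thmx}[Sharp Vanishing Lines]\label{A}
Let $G\subset\mathbb{G}_h$ be a finite subgroup such that $G\cap\mathbb{S}_h$ has 2-Sylow subgroup $C_{2^n}$, $n\geq1$.
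\begin{enumerate}
\item We have $\V(h,G)\leq 2^{h+n}-2^n+1-2\lfloor 2^{n-1}/3\rfloor$.
\item Equality holds for $n\leq 3$. Thus, for $n=1,2,3$, the number $\V(h,G)$ is
\[2^{h+1}-1,\qquad 2^{h+2}-3,\qquad 2^{h+3}-9.\]
\item There is a constant $c_n$, depending only on $n$, such that $\V(h,G)\geq 2^{h+n}-c_n$.
\end{enumerate}
\end{thmx}

So the cyclic bound of \cite{DLS} is sharp if and only if $n\leq2$. Part (2) determines $\V(h,G)$ for every finite $G$ containing $\{\pm1\}$ when $h\equiv4\pmod 8$. For example, the optimal line for $E_4^{hC_8}$ has filtration 119.

\subsection{Main results and outline of the paper}

In Section~\ref{sec:prelim}, we regard the Tate spectral sequence as a filtered ring with shift map $\tau$, and express $\V(h,G)$ through the nilpotence order of $\tau$. See \cite{BHS} for this formalism and \cite{Wu} for its use with slice differentials.

In Section~\ref{sec:norm}, we prove Theorem~\ref{A}(1). As in \cite{DLS}, we take the norm of the differential that kills the unit for $C_2$. Its source is a multiple of an Euler class, and the line drops when that class jumps in filtration. This is the mechanism used for $Q_8$ in \cite{DKLLW}.

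The rest of the paper concerns lower bounds. In Section~\ref{sec:comparison}, we use the models of Beaudry--Hill--Shi--Zeng \cite{BHSZ} and the orientation of Quinn--Zhu \cite{QZ} to carry two facts from $\BPG\langle m\rangle$ to $E_h$. One is the Gap Theorem of Hill--Hopkins--Ravenel \cite{HHR}. The other says that a certain local cohomology class is not a permanent cycle. For $C_2$, it reflects the dualities of Greenlees--Meier \cite{GMe} and Heard--Li--Shi \cite{HLS}.

In Section~\ref{sec:period}, we prove the following.

\begin{thmx}[Minimal Period]\label{B}
For $C_{2^n}\subset\mathbb{S}_h$, $n\geq 1$, the ring $\pi_*E_h^{hC_{2^n}}$ has a unit of degree $d$ if and only if $2^{h+n+1}$ divides $d$.
\end{thmx}

The existence of this period is due to Duan--Hill--Li--Liu--Shi--Wang--Xu \cite{DHLLSWX}; we prove minimality. The idea is that half of the period exists on $L_{h-1}E_h$. The corresponding unit is a norm, which lets us compute the leading term of its boundary in local cohomology. A half period on $E_h$ would turn this term into the permanent cycle excluded in Section~\ref{sec:comparison}.

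In Sections~\ref{sec:sharp} and~\ref{sec:large}, we show that a lower vanishing line would produce a half period. For $C_4$ and $C_8$, the obstructions to doing so lie in the gap, which gives Theorem~\ref{A}(2). For larger groups, we control them by a depth argument, which gives Theorem~\ref{A}(3).

\subsection{Open questions and further directions}

We do not determine $\V(h,G)$ for all $G$. Two cases remain.

\begin{quest}
What is the exact value of $\V(h,C_{2^n})$ for $n\geq4$?
\end{quest}

We do not claim that Theorem~\ref{A}(1) is sharp in this range, and our constant $c_n$ is large.

\begin{quest}[\cite{DKLLW}]
Is $\V(h,Q_8)=2^{h+3}-9$ for all $h\equiv2\pmod4$?
\end{quest}

Section~\ref{sec:comparison} uses the slices of $\BPG\langle m\rangle$ for cyclic $G$, and we have no substitute for $Q_8$.

\section{Preliminaries}\label{sec:prelim}

Everything is 2-local. Actions are Borel unless $\MUG$-modules or slices are involved, and we identify cofree $G$-spectra with Borel ones. We write $E=E_h$, and $X_{\geq a}$, $X_{[a,b)}$ for Postnikov truncations. The central subgroup $\{\pm1\}\subset\mathbb{G}_h$ is denoted $C$, and $a_V$ is the Euler class of $V$.

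Let $Y=(\cdots\to Y^{w+1}\xrightarrow{\tau}Y^w\to\cdots)$ be a filtered spectrum with an action of a group $K$. We call $w$ the weight and put
\[\pi^K_{V,w}Y=\pi_0(S^{-V}\wedge Y^w)^{hK},\]
omitting $K$ when it is trivial. There are exact sequences
\[\pi^K_{V,w+k}Y\xrightarrow{\tau^k}\pi^K_{V,w}Y\longrightarrow\pi^K_{V,w}(Y/\tau^k)\xrightarrow{\partial_k}\pi^K_{V-1,w+k}Y.\]
For a class $y$ of $Y/\tau^l$ and $k\leq l$, we have $\partial_k y=\tau^{l-k}\partial_l y$. For a class $y$ of $Y/\tau$, we have $\partial_{k+1}(\tau^ky)=\partial_1y$. The quotients $\one/\tau^k$ of the filtered sphere form a tower of $\mathbb{E}_\infty$-rings \cite{BHS}. We use the following standard interchange of boundary maps; compare \cite{May}.

\begin{lem}\label{interchange}
Let $Y'\xrightarrow{i}Y\xrightarrow{j}Y''\xrightarrow{\delta}\Sigma Y'$ be a cofiber sequence of filtered spectra. Suppose that $\partial_kx=i(y')$ for classes $x$ of $Y/\tau^k$ and $y'$ of $Y'$. Then there is a class $y''$ of $Y''$ with $y''\equiv j(x)\bmod\tau^k$ and $\delta y''=\pm\tau^ky'$.
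\end{lem}
\begin{proof}
The pair $(y',x)$ lifts to the pullback of $Y'\to Y\leftarrow\Sigma^{-1}Y/\tau^k$. This pullback is the fiber of $\tau^ki=i\tau^k$, so it maps to $\fib(i)=\Sigma^{-1}Y''$. The image of the lift is $\pm y''$.
\end{proof}

Let $\nu E$ be the filtered $\mathbb{E}_\infty$-ring with $(\nu E)^w=E_{\geq2w}$. The spectral sequence of $(\nu E)^{tG}$ is the Tate spectral sequence, with $\partial_k$ giving $d_{2k+1}$. Let $\kappa(G)$ be the least $k$ such that $\tau^k=0$ in $\pi_{0,*}(\nu E)^{tG}$. The filtration is complete, so classes congruent to 1 modulo $\tau$ are units. Hence $\kappa(G)$ is finite by \cite[Theorem~5.1]{DLS}, and the differential that kills 1 has length exactly $2\kappa(G)+1$.

\begin{lem}\label{exponent}
Let $G\subset\mathbb{G}_h$ be finite and contain $C$, and let $H$ be a 2-Sylow subgroup of $G\cap\mathbb{S}_h$. Then $\V(h,G)=2\kappa(H)+1$.
\end{lem}
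\begin{proof}
Choose a Witt vector whose trace under $G/(G\cap\mathbb{S}_h)$ is 1. It defines a class in $\pi_0(E_{\geq0})^{hH}$ whose transfer to $G$ is a unit. Thus $\kappa(G)\leq\kappa(H)$. The homotopy fixed point and Tate spectral sequences agree in positive filtration on $\E_2$, and have the same differentials from nonnegative filtration \cite[Theorem~3.6]{DLS}. This gives $\V(h,G)\leq2\kappa(H)+1$.

Conversely, let $U=\Ind_C^G\sigma$, where $\sigma$ is the sign representation. The group $H$ acts freely on the unit sphere $S(U)$, so the permanent cycle $a_U$ becomes invertible in the $H$-Tate spectral sequence. Its powers are therefore nonzero on $\E_{2\kappa(H)+1}$, and their filtrations are unbounded.
\end{proof}

It remains to study $G=C_{2^n}\subset\mathbb{S}_h$. The case $n=1$ of both theorems follows from \cite{HS}, so from now on $n\geq2$. We fix the notation
\[Q=G/C,\qquad q=|Q|=2^{n-1},\qquad h=qm,\qquad r=2^h-1.\]
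Let $\rho=1+\bar\rho$ be the real regular representation of $Q$. The regular representation of $G$ is $\rho_G=\rho+U$.

Neither $\kappa(G)$ nor the set of degrees of units in $\pi^G_\star E$ depends on the form of $E$. Indeed, formal $\Z_2[\zeta_{2^n}]$-modules of equal height are isomorphic over $\overline{\F}_2$ \cite{Drinfeld}. Moreover, extending the residue field replaces $E$, as an equivariant $E$-module, by a completed sum of copies of $E$, and any unit projects to a unit in some copy. We may thus take $E$ to be the form over $\F_2$ constructed in \cite{BHSZ}.

Put $R=(\nu E)^{tC}$, a filtered $\mathbb{E}_\infty$-ring with $Q$-action. For bounded below $X$ and $C\subset H\subset G$, we have $(X^{tC})^{hH/C}\simeq X^{tH}$ \cite[Lemma~II.4.1]{NS}. So $\kappa(G)$ is the nilpotence order of $\tau$ in $\pi^Q_{\star,*}R$.

We now recall the computation of Hahn and Shi \cite[Theorems~1.1 and~1.2]{HS}. The spectrum $E$ is Real oriented and has a unit $\bar u\in\pi^C_{1+\sigma}E$. We have
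\[\pi_{*,*}(R/\tau)=(E_0/2)[u^{\pm1},\mu^{\pm1}],\qquad |u|=(1,1),\quad|\mu|=(2,0),\]
where $u=\bar ua_\sigma$ and $\mu=u_{2\sigma}/a_\sigma^2$. Let $v_i\in\pi_{2^i-1,2^i-1}R$ be the image of $\bar v_ia_\sigma^{2^i-1}$. Modulo $\tau$, the classes $v_1,\dots,v_{h-1}$ form a regular sequence generating the graded maximal ideal, and $v_h$ is a unit. The elements of $E_0/2$, $u$, and $\mu^{2^h}$ are permanent cycles. The differentials are generated by
\begin{equation}\label{HSdiff}
d_{2^{i+1}-1}(\mu^{2^{i-1}})=v_i,\qquad 1\leq i\leq h.
\end{equation}
An equivariant class of $R$ or $R/\tau^k$ is a unit exactly when its underlying class modulo $\tau$ is. In particular, a unit minus a nonunit is a unit.

\begin{lem}\label{epsilon}
For $1\leq i\leq h$, there is a unit $\epsilon_i\in\pi_{2^i,0}(R/\tau^{2^i-1})$ with $\partial_{2^i-1}\epsilon_i=v_i$.
\end{lem}
\begin{proof}
The class $\bar v_i$ is $a_\sigma$-power torsion in $BP_{\mathbb R}$, and the orientation factors through $E_{\geq0}$. Hence $\tau^{2^i-1}v_i=0$, so $\epsilon_i$ exists. Modulo $\tau$ it is $f\mu^{2^{i-1}}$ for some $f\in E_0/2$, and \eqref{HSdiff} forces $f\equiv1$ modulo $(v_1,\dots,v_{i-1})$.
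\end{proof}

Dividing $\epsilon_h$ and a lift of $\mu^{2^h}$ by powers of $v_h$, we obtain units
\begin{equation}\label{units}
\epsilon\in\pi_{1,-r}(R/\tau^r)\ \text{ with }\ \partial_r\epsilon=1,\qquad\text{and}\qquad e\in\pi_{2,-2r}R.
\end{equation}

Finally, let $\Gamma_lX$ be the fiber of the chromatic localization $X\to L_lX$, and put $\Gamma_{-1}X=X$. For $MU$-modules, $\Gamma_l$ is local cohomology at $(2,v_1,\dots,v_l)$ \cite{GM}. So $\Gamma_lE$ is the total fiber of the equivariant cube obtained by inverting subsets of
\begin{equation}\label{cube}
\{2,\ N_C^G\bar v_1,\ \dots,\ N_C^G\bar v_l\}.
\end{equation}
Applying $\nu$ at each vertex gives a cofiber sequence $\Gamma_l\nu E\to\nu E\to L_l\nu E$, whose second map is an equivariant map of filtered $\mathbb{E}_\infty$-rings. We omit the subscript when $l=h-1$. Taking $C$-Tate constructions then gives
\[\Gamma R\longrightarrow R\longrightarrow LR\xrightarrow{\ \delta\ }\Sigma\Gamma R.\]
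By regularity, $(\Gamma\nu E)^w=(\Gamma E)_{\geq2w-h}$, and $\pi_{*,*}(\Gamma R/\tau)$ is a shift of the top local cohomology of $\pi_{*,*}(R/\tau)$. A nonzero class of $\Gamma E$ or $\Gamma R/\tau$ killed by the maximal ideal of $E_0$ is called a \emph{socle class}.

\section{The norm structure and the upper bound}\label{sec:norm}

\begin{thm}\label{upper}
We have $\kappa(G)\leq qr-\lfloor q/3\rfloor$.
\end{thm}

A filtered $\mathbb{E}_\infty$-ring with $Q$-action has natural multiplicative norms
\[N_K^Q\colon\pi^K_{V,w}\longrightarrow\pi^Q_{\Ind V,[Q:K]w},\]
given by an indexed smash power followed by multiplication. They send $\tau$ to $\tau^{[Q:K]}$ and $a_V$ to $a_{\Ind V}$. We write $N$ and $\tr$ for the norm and transfer from the trivial group. Since $\tau^r=0$ in $\pi_{*,*}R$, we get $\tau^{qr}=0$ in $\pi^Q_{\star,*}R$, which is the bound of \cite{DLS}. The next lemma is the norm formula for differentials of \cite[Proposition~I.5.17]{Ullman} and \cite[Theorem~4.7]{HHR2}, in the form we need.

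\begin{lem}\label{normdiff}
For $1\leq k\leq r$, we have $\partial_k(\ar N\epsilon)=\pm\tau^{qr-k}$.
\end{lem}
\begin{proof}
Represent $\epsilon$ by a map of pointed pairs $([0,1],S^0)\to(R^{-r},R^0)$ that is the unit on $S^0$. Its $Q$-indexed smash power sends $[0,1]^{\wedge Q}$ to $R^{-qr}$ and its boundary to $R^{-(q-1)r}$, and this map of pairs represents $N\epsilon$. The vertex $(1,\dots,1)$ maps to $R^0$ by the unit. Multiplying by $\ar$ amounts to restricting to the diagonal of the cube, which ends at that vertex. Hence $\partial_r(\ar N\epsilon)=\pm\tau^{(q-1)r}$, and the general case follows.
\end{proof}

\begin{lem}\label{eulerjump}
The class $\ar\in\pi^Q_{-\bar\rho,0}R$ is divisible by $\tau^{\lfloor q/3\rfloor}$.
\end{lem}
\begin{proof}
For $4\leq4^j\leq q$, let $K_j\subset Q$ have order $4^j$. Let $W_j$ be the reduced regular representation of its quotient $C_4$. It is the sum of a real sign representation and a complex character. On the preimage of $K_j$ in $G$, this character is trivial on $C$, so it is a square and its integral Euler class is divisible by 2. The twisted integral Euler class of a sign representation is killed by 2. Thus the twisted integral Euler class of $W_j$ is zero, and $\tau$ divides $a_{W_j}$.

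The representation $\bigoplus_j\Ind_{K_j}^QW_j$ is a summand of $\bar\rho$. Taking norms, we find that $\ar$ is divisible by $\tau$ to the power $\sum_jq/4^j=\lfloor q/3\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume $k=\lfloor q/3\rfloor\geq1$. Then $k\leq r$ and $\ar N\epsilon\equiv0\bmod\tau^k$. Apply Lemma~\ref{normdiff}.
\end{proof}

By Lemma~\ref{exponent}, this proves Theorem~\ref{A}(1).

\section{Comparison with norms of Real bordism}\label{sec:comparison}

The lower bounds need two facts.

\begin{prop}\label{gap}
For $K\subset Q$ and $-3\leq j\leq-1$, we have $\pi^K_{j,0}R=0$.
\end{prop}

\begin{prop}\label{socle}
If $s\in\pi_{-1,h}(\Gamma R/\tau)$ is a socle class, then $\tr(s)$ does not lift to $\pi^Q_{-1,h}\Gamma R$.
\end{prop}

Let $A=\MUG$ and $M=\BPG\langle m\rangle$. The underlying homotopy of $M$ is
\[B=\Z_{(2)}[G\cdot t_1,\dots,G\cdot t_m],\qquad|t_i|=2(2^i-1),\]
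a polynomial ring on $h$ generators. Every homogeneous $b\in B$ comes from a class $\bar b\in\pi^C_{*\rho_C}A$. The twisted monoid ring $T=S^0[G\cdot\bar t_1,\dots,G\cdot\bar t_m]$ is a wedge of cells $G_+\wedge_HS^{k\rho_H}$ with $C\subset H$, one for each orbit of monomials modulo 2. By the Reduction and Slice Theorems \cite[Section~6]{HHR}, $M\wedge_TS^0\simeq\HZ$, and the slices of $M$ are the homogeneous parts of $\HZ\wedge T$.

Let $\p\subset B$ be generated by $2$, the $gt_i$ for $i<m$, and the $t_m-gt_m$, for $g\in G$. Then $B/\p=\F_2[t_m]$. By \cite{BHSZ}, $\pi_*E$ is obtained from $B[t_m^{-1}]$ by completing at $\p$ and adjoining a $(2^m-1)$st root $u$ of $t_m$. In this ring, $\p$ and $I_h=(2,v_1,\dots,v_{h-1})$ generate the same ideal. By \cite{QZ}, the map $B\to\pi_*E$ is realized by a map of $\BPG$-modules $M\to E$.

Choose a homogeneous multiple $b\notin\p$ of $t_mv_h$ with $I_h=\p$ in $B[b^{-1}]$, and put $D=N_C^G\bar b$. The powers of $N_C^G\bar u$ give a map
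\[M'=\bigvee_{0\leq i<2^m-1}S^{i\rho_G}\wedge D^{-1}M\longrightarrow E.\]
Modules on which $N_C^G\bar v_h$ is invertible are cofree and have a horizontal vanishing line \cite[Lemma~7.2 and Corollary~6.3]{DLS}. The first assertion below is a variant of the description of $L_{K(h)}D^{-1}M$ in \cite{QZ}.

\begin{lem}\label{basechange}
The map $M'\to E$ is an underlying $K(h)$-localization. There are a Noetherian ring $\Lambda\subset\pi_0^GD^{-1}A$ and an ideal $J\subset\Lambda$, restricting into $\p$, such that $E\simeq(M')^\wedge_J$ and
\[\pi^H_VE\cong\pi^H_VM'\otimes_\Lambda\Lambda^\wedge_J\]
for all $H\subset G$ and $V\in RO(H)$. Each $\pi^H_VM'$ is finitely generated over $\Lambda$.
\end{lem}
\begin{proof}
The sequence defining $I_h$ is regular on both sides. Since $q$ is prime to $2^m-1$, the map is an isomorphism modulo $I_h$. This proves the first assertion.

The $\Z_{(2)}$-algebra $B_0=\pi_0^eD^{-1}M$ is finitely generated. Each $x\in B_0$ is a root of $\prod_{g\in Q}(X-gx)$, whose coefficients are sums of transfers of norms. So $B_0$ is finite over a finitely generated subalgebra $\Lambda\subset\pi_0^GD^{-1}A$. Enlarge $\Lambda$ to contain the classes $x_i=(N_C^G\bar v_i)^r(N_C^G\bar v_h)^{1-2^i}$, and let $J=(2,x_1,\dots,x_{h-1})$. The completion $(M')^\wedge_J$ is cofree and is an underlying $K(h)$-localization of $M'$, so it is $E$.

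Each group on the $\E_2$-page of the homotopy fixed point spectral sequence for $M'$ is finitely generated over $\Lambda$. By the vanishing line, so is $\pi_V^HM'$. Completion therefore acts on these groups by the flat base change $\Lambda\to\Lambda^\wedge_J$ \cite{GM}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $H\subset G$ be the preimage of $K$. For nontrivial $H'\subset H$ and any $k\in\Z$, we have $\pi_j^{H'}(S^{k\rho_{H'}}\wedge\HZ)=0$ for $-4<j<0$; this is the calculation behind the Gap Theorem of \cite{HHR}. Hence $\pi_j^HM'=0$, and $\pi_j^HE=0$ by Lemma~\ref{basechange}.

Since $C$ acts by $-1$ on $\pi_{-2}E$, the spectrum $(E/E_{\geq0})^{hH}$ has no homotopy in degrees $\geq-2$. It follows that $\pi_j(E_{\geq0})^{hH}=0$. This group surjects onto $\pi_j(E_{\geq0})^{tH}$, because the homotopy orbits are connective.
\end{proof}

Let $\lambda$ be a faithful two-dimensional representation of $G$. Put $V=\lambda+mU-2$, which has dimension $h$.

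\begin{lem}\label{orbits}
The socle class in $\pi_h\Gamma E$ has nonzero image in $\pi_0(S^{-V}\wedge\Gamma E)_{hG}$.
\end{lem}
\begin{proof}
Let $c=\sum_{i=1}^m(2^i-1)$. Using the unit $N_C^G\bar u$, we may replace $V$ by
\[V-(m+c)\rho_G=\lambda-2-m\rho-c\rho_G,\]
and consider the socle class in that dimension. By Lemma~\ref{basechange}, $\Gamma D^{-1}M$ is a summand of $\Gamma E$.

Let $\mathfrak n=\p+(t_m)$. Write $\Gamma_\p$ and $\Gamma_{\mathfrak n}$ for local cohomology of Borel $A$-modules at these invariant ideals. Then $\Gamma D^{-1}M=D^{-1}\Gamma_\p M$, so there is a boundary map
\[\Gamma D^{-1}M\longrightarrow\Sigma\Gamma_{\mathfrak n}M.\]
Choose homogeneous coordinates $B=\Z_{(2)}[t_m,y_1,\dots,y_{h-1}]$ with $\p=(2,y_1,\dots,y_{h-1})$. The socle class $1/(2t_my_1\cdots y_{h-1})$ maps to the element of order 2 in the top homotopy group of the target.

Taking the norm of the smash product of the fibers of $S^0[\bar t_i]\to S^0[\bar t_i^{\pm1}]$ identifies this target with $S^{-m\rho-c\rho_G}\wedge M^\infty$, where
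\[M^\infty=M\wedge_TN_C^G\Big(\bigwedge_{i=1}^mS^0[\bar t_i^{\pm1}]/\bar t_iS^0[\bar t_i]\Big)\wedge S^0/2^\infty.\]
The transfer to genuine fixed points factors through homotopy orbits. So it suffices to show that the transfer $\pi_0^eM^\infty\to\pi^G_{\lambda-2}M^\infty$ is injective.

Filter $M^\infty$ by the degree of monomials, and write $I=\Z/2^\infty$. The first stage is $H\underline I$. The remaining layers are wedges of spectra $G_+\wedge_HS^{-k\rho_H}\wedge H\underline I$ with $k\geq1$. The cochain complex of $S^\lambda$, whose top cell is free, shows that the transfer
\[I\longrightarrow\pi^G_{\lambda-2}H\underline I=\widetilde H^2(S^\lambda/G;I)\]
is an isomorphism. For the other layers,
\[\pi^H_{\lambda-1}(S^{-k\rho_H}\wedge H\underline I)=\widetilde H^1(S^{\lambda+k\rho_H}/H;I)=0,\]
because this orbit space is the suspension of a connected space. Hence $\pi^G_{\lambda-2}H\underline I$ injects into $\pi^G_{\lambda-2}M^\infty$.
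\end{proof}

\begin{proof}[Proof of Proposition~\ref{socle}]
Let $Z=S^{-V}\wedge(\Gamma E)_{\geq h}$, a connective spectrum. The Euler class of $\lambda+mU$ identifies $\pi^Q_{-1,h}\Gamma R\to\pi^Q_{-1,h}(\Gamma R/\tau)$ with
\[\pi_1Z^{tG}\longrightarrow\widehat H^{-1}(G;\pi_0Z)\subset(\pi_0Z)_G=\pi_0Z_{hG}.\]
As $h$ is even, $C$ acts trivially on $\pi_0Z$. So $\widehat H^{-1}(C;\pi_0Z)$ is the 2-torsion subgroup of $\pi_0Z$, and $s$ becomes the socle class of $\pi_0Z$. Its transfer is its image in the coinvariants.

If this image came from $\pi_1Z^{tG}$, the norm map $Z_{hG}\to Z^{hG}$ would kill it. But the norm map of $S^{-V}\wedge\Gamma E$ is an equivalence, since $E^{tG}=0$. This contradicts Lemma~\ref{orbits}.
\end{proof}

\section{Minimality of the period}\label{sec:period}

The unit $N\epsilon$ of $R/\tau^r$ has degree $(\rho,-qr)$. We show that $R$ itself has no such unit.

\begin{thm}\label{nounit}
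There is no unit in $\pi^Q_{\rho,-qr}R$.
\end{thm}

\begin{lem}\label{punctured}
There are classes $z_0\in\pi_{0,h-r}\Gamma R$ and $\eta\in\pi_{1,-r}LR$ such that $z_0$ is a socle class modulo $\tau$, and
\[\eta\equiv\epsilon\bmod\tau^h,\qquad\delta\eta=\pm\tau^hz_0.\]
\end{lem}
\begin{proof}
For $1\leq i<h$, let $F_i\to R$ be the fiber of multiplication by $v_i$. Apply Lemma~\ref{interchange} to the equation $\partial_{2^i-1}\epsilon_i=v_i\cdot1$. It lifts $\tau^{2^i-1}$ to a class of $F_i$ which, modulo $\tau$, is the image of the unit $\pm\epsilon_i$.

The product of these classes lives in $F=F_1\wedge_R\cdots\wedge_RF_{h-1}$. It lifts $\tau^{r-h}$, because $\sum_{i<h}(2^i-1)=r-h$. Modulo $\tau$, it generates $\pi_{*,*}(F/\tau)$, which is a shift of $\pi_{*,*}(R/\tau)/(v_1,\dots,v_{h-1})$. The map $F\to R$ factors through $\Gamma R$, and modulo $\tau$ the factorization is the inclusion of the socle in local cohomology. Let $z_0$ be the image of the product.

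Now $\partial_h\epsilon=\tau^{r-h}$ is the image of $z_0$ in $R$. A second application of Lemma~\ref{interchange}, to $\Gamma R\to R\to LR$, gives $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nounit}]
Since $h\geq2$, we have $h+1\leq r$, so $\epsilon$ is defined modulo $\tau^{h+1}$. In $\pi_{0,0}(LR/\tau^{h+1})$, write
\[\epsilon^{-1}\eta=1+y.\]
By Lemma~\ref{punctured}, $y\equiv0\bmod\tau^h$ and $\delta y=\pm\tau^h\epsilon^{-1}z_0$.

The distributive law expands $N(1+y)$ as $1+\tr(y)$ plus transfers of indexed products of at least two copies of $y$. These further terms vanish. To see this, note that $y$ comes from $LR\wedge I$, where $I=\fib(\one/\tau^{h+1}\to\one/\tau^h)$ is concentrated in weight $-h$. For $j\geq2$, the spectrum $I^{\wedge j}$ vanishes in weights above $-2h$, while $\one/\tau^{h+1}$ vanishes in weights below $-h$. The space of maps from the first to the second is contractible, so the multiplication map is equivariantly null.

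Thus $N\eta\equiv N\epsilon\cdot(1+\tr y)\bmod\tau^{h+1}$. The map $\delta$ is $R$-linear, commutes with transfers, and vanishes on classes from $R$. Therefore
\[\delta N\eta\equiv\pm\tau^h\,N\epsilon\cdot\tr(\epsilon^{-1}z_0)\bmod\tau^{h+1}.\]
The left side is a class of $\Gamma R$, so $\partial_{h+1}$ kills the right side. Equivalently,
\[\partial_1\big(N\epsilon\cdot\tr(\epsilon^{-1}z_0)\big)=0.\]
Suppose that $x\in\pi^Q_{\rho,-qr}R$ is a unit. Then $\partial_1$ also kills $x^{-1}N\epsilon\cdot\tr(\epsilon^{-1}z_0)$. By Frobenius reciprocity, this is the transfer of a socle class in $\pi_{-1,h}(\Gamma R/\tau)$. That contradicts Proposition~\ref{socle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\lambda_j$ be rotation by $\pi/2^j$. By \cite[Theorems~A and~B]{DHLLSWX}, $\pi^G_\star E$ has units in degree $2^{h+n+1}$ and in degrees $2^{2^jm+j}(\lambda_j-2)$ for $0\leq j<n$. Hence it has one in degree $2^{h+1}(\rho-q)$, which is 2-locally $\sum_{j=0}^{n-2}2^{h+j}(\lambda_j-2)$.

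The degrees of units form a group, so it suffices to exclude $2^{h+n}=2^{h+1}q$. A unit in that degree would give one in degree
\[2^{h+1}\rho-(2r+1)\rho_G=\rho-(2r+1)U,\]
of dimension $-2qr$. It lifts to a unit of $\nu E$ of weight $-qr$. Since $a_U$ is invertible in the Tate construction, we obtain a unit in $\pi^Q_{\rho,-qr}R$, contrary to Theorem~\ref{nounit}.
\end{proof}

\section{Sharp vanishing lines for \texorpdfstring{$C_4$ and $C_8$}{C4 and C8}}\label{sec:sharp}

\begin{thm}\label{sharp}
We have $\kappa(C_4)=2r$ and $\kappa(C_8)=4r-1$.
\end{thm}

In this section, $(q,k)$ is $(2,1)$ or $(4,2)$.

\begin{lem}\label{eulernonzero}
The class $\ar$ is nonzero modulo $\tau^k$.
\end{lem}
\begin{proof}
Otherwise, the cofiber sequence $S(\bar\rho)_+\to S^0\to S^{\bar\rho}$ lifts 1 to a class
\[x\in\pi^Q_{0,0}(S(\bar\rho)_+\wedge R/\tau^k).\]
We show that $1\in\widehat H^0(G;E_0)$ is then a transfer from the subgroup of index 2. This is impossible, since $G$ acts trivially on the residue field.

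For $q=2$, the claim holds because $S(\bar\rho)=Q$. For $q=4$, the sphere $S(\bar\rho)$ has a 0-cell $Q/C_2$, a free 1-cell, and a free 2-cell. The projection of $x$ to the 2-cell lies in $\pi_{-2,0}(R/\tau^2)$. Its reduction $f\mu^{-1}$ modulo $\tau$ is thus a $d_3$-cycle. But $d_3(f\mu^{-1})=fv_1\mu^{-2}$, so $f=0$. As $\pi_{-1,0}(R/\tau)=0$, the reduction of $x$ comes from the 0-cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Theorem~\ref{upper}, it suffices to show that $\tau^{qr-k}\neq0$. Suppose otherwise. By Lemma~\ref{normdiff}, there is a class $z\in\pi^Q_{1,-qr}R$ with $z\equiv\ar N\epsilon\bmod\tau^k$. Consider the exact sequence
\[\pi^Q_{\rho,-qr}R\xrightarrow{\ \ar\ }\pi^Q_{1,-qr}R\longrightarrow\pi^Q_{\rho-1,-qr}(S(\bar\rho)_+\wedge R).\]
The cells of $S(\bar\rho)$ have the form $Q/K\times D^i$, with $K$ proper and $i\leq2$. With $e$ as in \eqref{units}, the unit $(N_1^Ke)^{[Q:K]/2}$ gives
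\[\pi^K_{\rho-1-i,-qr}R\cong\pi^K_{-1-i,0}R,\]
which is zero by Proposition~\ref{gap}. Hence $z=\ar x$ for some $x\in\pi^Q_{\rho,-qr}R$.

By Theorem~\ref{nounit}, $x$ is not a unit. Then $N\epsilon-x$ is a unit modulo $\tau^k$ that annihilates $\ar$. This contradicts Lemma~\ref{eulernonzero}.
\end{proof}

By Lemma~\ref{exponent}, this proves Theorem~\ref{A}(2).

\section{Lower bounds for larger cyclic groups}\label{sec:large}

\begin{thm}\label{lower}
There is a constant $c$, depending only on $n$, such that $\kappa(G)\geq qr-c$.
\end{thm}

We fix $n$. Enlarging $c$ takes care of finitely many heights, so we may assume that $m$ is large. For $q>4$, the sphere $S(\bar\rho)$ has cells beyond the gap. We will show instead that, in bounded stems, classes of high filtration vanish uniformly in $h$.

\begin{lem}\label{prozero}
For each $l'\geq-1$ there is an $l\geq l'$, depending only on $n$ and $l'$, such that
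\[\pi_j^H\Gamma_lE\longrightarrow\pi_j^H\Gamma_{l'}E\]
is zero whenever $h\geq l$, $H\subset G$, and $|j|\leq q$.
\end{lem}
\begin{proof}
By the flat base change of Lemma~\ref{basechange}, we may replace $E$ by $M'$. The spectrum $\Gamma_lM'$ is the total fiber of the cube of localizations at \eqref{cube}. Let $d\geq0$. At each vertex, take the cofiber sequence separating the slices of dimension $\geq d$ from those of dimension $<d$. Total fibers give a cofiber sequence
\[\Gamma_l^{\geq d}\longrightarrow\Gamma_lM'\longrightarrow\Gamma_l^{<d},\]
natural in $l$, whose first term is $(\lfloor d/|G|\rfloor-l-1)$-connective. We claim that
\begin{equation}\label{coconn}
\pi_j^H\Gamma_l^{<d}=0\quad\text{for }j>d-\lfloor l/q\rfloor.
\end{equation}
Granting this, choose $d$ with $\lfloor d/|G|\rfloor-l'-1>q$, and then $l\geq l'$ with $d-\lfloor l/q\rfloor<-q$. Every class in $\pi_j^H\Gamma_lM'$ then lifts to $\Gamma_l^{\geq d}$, and $\pi_j^H\Gamma_{l'}^{\geq d}=0$. This proves the lemma.

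To prove \eqref{coconn}, it suffices to treat the slices of a single dimension $d'<d$. Their total fiber is 2-power torsion, so we may also reduce modulo 2. The vertices then have homotopy in degrees $\leq d$. Slices commute with filtered colimits and $\rho_G$-suspensions. So the homotopy groups of this cube form homogeneous parts of the local cohomology complexes of the modules $\Pi[D^{-1}]$, where
\[\Pi=\bigoplus_{k\in\Z}\pi^H_{t+k\rho_G}\big((P^{d'+k|G|}_{d'+k|G|}M)/2\big),\qquad t\leq d.\]
Put $y_i=N_C^G\bar v_{qi}$. It is enough to prove that $\Pi$ is projective over $\F_2[y_1,\dots,y_m]$. Indeed, \eqref{cube} then contains a regular sequence of length $\lfloor l/q\rfloor$, and local cohomology vanishes below that degree.

Consider the $H\underline{\F}_2$-modules $H\underline{\F}_2\wedge W$, where $W$ is a finite wedge of cells $G_+\wedge_KS^{k\rho_K}$ of dimension $d'$. The double coset formula gives
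\[\pi^K_{k\rho_K}(H\underline{\F}_2\wedge W)=H_{d'}(W;\F_2)^K\quad\text{when }k|K|=d'.\]
So underlying homotopy embeds their homotopy category fully faithfully into $\F_2[G]$-modules. By additive Kan extension, $\pi_t^H$ extends to an additive functor $\Phi$ on $\F_2[G]$-modules. The maps $y_i$ on slices are $\HZ$-linear. Applying $\Phi$ degreewise, we see that $\Pi$ is the summand of $\Phi(B/2)$ in degrees congruent to $d'$ modulo $|G|$.

We now use the argument of Broto and Henn \cite{BH} for Duflot's depth theorem. The equivariant ring map
\[B/2\longrightarrow\F_2[s_1,\dots,s_m]\otimes B/2,\qquad gt_i\longmapsto s_i\otimes1+1\otimes gt_i,\]
has the retraction $s_i\mapsto0$. Thus $\Phi(B/2)$ is an $\F_2[y]$-module retract of $\F_2[s]\otimes\Phi(B/2)$. Filter the latter by the degree of the second factor. On the associated graded, $y_i$ acts through its image $y_i'\in\F_2[s]$ under $gt_j\mapsto s_j$. It remains to show that $\F_2[s]$ is free over $\F_2[y']$. For this it suffices that the $y_i'$ have no common zero except the origin.

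Take a point over $\overline{\F}_2$ whose first nonzero coordinate is $s_i$. The formal group law there has an automorphism $\gamma(x)=x+s_ix^{2^i}+\cdots$ with $\gamma^q=[-1]$; see \cite{BHSZ}. The endomorphism $\gamma-1$ has degree $2^i$, and $(\gamma-1)^q$ is 2 times a unit in $\Z_2[\gamma]/(\gamma^q+1)$. So the height is exactly $qi$, and $y_i'=v_{qi}^q$ is nonzero at this point.
\end{proof}

\begin{lem}\label{bounded}
There is a constant $c_0$, depending only on $n$, with the following property for large $m$. Let $Y$ be a finite $G$-spectrum whose underlying spectrum is connective. Suppose that the equivariant $E$-module $Y\wedge E$ has a filtration with at most $q$ layers, each a finite wedge of modules $G/H_+\wedge S^i\wedge E$ with $0\leq i<q$. Then
\[\pi_j(Y\wedge E_{\geq2c_0})^{hG}\longrightarrow\pi_j(Y\wedge E)^{hG}\]
is zero for $j=-1,0$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{prozero} once for each layer. This gives an $l$, depending only on $n$, such that $\pi_j^G(Y\wedge\Gamma_lE)\to\pi_j^G(Y\wedge E)$ is zero. Hence $\pi_j^G(Y\wedge E)$ injects into $\pi_j^G(Y\wedge L_lE)$.

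The ring $L_l\nu E$ is the limit of a punctured $(l+1)$-cube. At each vertex, one of $2,v_1,\dots,v_l$ is invertible. By Lemma~\ref{epsilon} and the norm, $\tau^{q2^l}=0$ in the $G$-Tate construction of each vertex. So $\tau^{(l+1)q2^l}$ kills the homotopy of $(Y\wedge L_l\nu E)^{tG}$. In weight $l+1$, the spectrum $Y\wedge L_l\nu E$ is 1-connective, so $\pi_j$ of its homotopy fixed points injects into $\pi_j$ of its Tate construction. Thus $c_0=(l+1)(q2^l+1)$ works.
\end{proof}

\begin{lem}\label{eulerlarge}
For large $m$, the class $\ar\in\pi^G_{-\bar\rho}E$ is nonzero.
\end{lem}
\begin{proof}
Suppose it is zero. By Lemma~\ref{basechange} and Krull's intersection theorem, an element of $1+J$ kills $\ar$ in $D^{-1}M$. Clearing denominators gives $y\in\pi^G_{k\rho_G}M$ with $\ar y=0$ and with underlying class outside $\p$.

Pass to the quotient $M/(G\cdot\bar t_1,\dots,G\cdot\bar t_{m-1})$, whose slices form $\HZ[G\cdot\bar t_m]$. Transfers from proper subgroups restrict into $\p$. So $y$ has odd coefficient on the noninduced summand $S^{k\rho_G}\wedge\HZ$ of the $k|G|$-slice. Since $\ar$ generates $\pi^G_{-\bar\rho}\HZ=\Z/2$, the class $\ar y$ is nonzero in this slice.

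The lower slices are wedges of spectra $S^{k\rho_G}\wedge G_+\wedge_HS^{-i\rho_H}\wedge\HZ$ with $i\geq(2^m-1)/q$. When $(2^m-1)/q\geq q$, they have no homotopy in degree $k\rho_G-\bar\rho+1$. Thus no slice differential hits $\ar y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $k=c_0+q$, and take $m$ large enough that $k\leq r$ and the lemmas apply. Suppose that $\tau^{qr-k}=0$. By Lemma~\ref{normdiff}, the reduction of $\ar N\epsilon_h$ modulo $\tau^k$ lifts to $R$.

Let $\Theta=2^h(\rho-U)$, of dimension zero. For a connective spectrum, the map from homotopy fixed points to the Tate construction is surjective in dimension zero and bijective in negative dimensions. We therefore obtain a unit $x\in\pi_\Theta^G(E_{[0,2k)})$ and a class $z\in\pi^G_{\Theta-\bar\rho}(E_{\geq0})$ reducing to $\ar x$.

Let $Y=S^{-\Theta}\wedge S(\bar\rho)_+$. For $C\subset H\subsetneq G$, the class $N_C^H(u_{2\sigma}^{2^h})^{[G:H]/2}$ lifts to a unit in $\pi^H_\Theta E$. So Lemma~\ref{bounded} applies to $Y$. The boundary of $z$ in $\pi_{-1}^G(Y\wedge E_{\geq0})$ vanishes in $Y\wedge E_{[0,2k)}$. It thus comes from $Y\wedge E_{\geq2k}$, and is zero in $Y\wedge E$. Hence $z=\ar x'$ in $\pi^G_\star E$ for some $x'\in\pi^G_\Theta E$.

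For dimension reasons, $x'$ lifts to $E_{\geq0}$, and the equation $z=\ar x'$ already holds in $E_{\geq-2q}$. By Theorem~\ref{nounit}, $x'$ is not a unit, so $x-x'$ is a unit of $E_{[0,2k)}$. It annihilates the image of $\ar$ in the module $E_{[-2q,2k-2q)}$. That image is therefore zero, and $\ar\in\pi^G_{-\bar\rho}E$ comes from $E_{\geq2c_0}$. Lemma~\ref{bounded}, with $Y=S^{\bar\rho}$, now gives $\ar=0$. This contradicts Lemma~\ref{eulerlarge}.
\end{proof}

By Lemma~\ref{exponent}, this proves Theorem~\ref{A}(3).

\end{document}
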